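\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\numberwithin{equation}{section}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb{R}}

\title{Asymptotic self-similarity of solutions with power tails for the
Lifshitz--Slyozov--Wagner problem\\ modeling Ostwald ripening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lifshitz--Slyozov--Wagner problem when the initial number of
particles larger than $v$ decays like $v^{-\alpha}$, $\alpha>1$, up to a slowly
varying factor. Published convergence theorems concern compactly supported data.
A power tail brings in a delayed feedback, through which the mean field at time $t$
acts again at a time of order $t^\alpha$. We prove that the solution converges to
the classical profile of Lifshitz and Slyozov if and only if the initial tail is
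regularly varying. No smallness or smoothness is assumed. The proof adapts Cui's
similarity transform, which here satisfies a maximum principle.
\end{abstract}

\section{Introduction}

In the last stage of a first order phase transition, large particles of the new
phase grow while small ones dissolve. This process is known as Ostwald ripening. In
1961 Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wag} described it by a mean
field model, now called the LSW model. They predicted that the cube of the critical
radius grows linearly with a universal coefficient, and that the size distribution
approaches one particular self-similar profile. To decide for which initial data
this prediction is correct has been the central mathematical question about the
model.

The problem reads
\begin{equation}\label{pde}
 \partial_t\nu_t+\partial_v\big[(\theta(t)v^{1/3}-1)\nu_t\big]=0
 \quad\mbox{for}\;\;v>0,\;\;t>0,
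\end{equation}
\begin{equation}\label{mf}
 \theta(t)=1/\la v^{1/3}\ra\quad\mbox{for}\;\;t\geq0.
\end{equation}
Here the finite measure $\nu_t$ on $(0,\infty)$ is the distribution of particle
volumes and $\theta$ is the mean field. We write
$\varphi(v,t)=\nu_t((v,\infty))$ for the tail, $N(t)=\varphi(0,t)$ for the number
of particles, and $\la\cdot\ra$ for the average with respect to $\nu_t/N(t)$.

Equation \eqref{pde} says that each particle obeys
\begin{equation}\label{ode}
 \dot v=\theta(t)v^{1/3}-1
\end{equation}
until its volume reaches zero, when it is removed. Equation \eqref{mf} makes the
total volume $M=\int v\,d\nu_t$ constant. By a solution we mean a locally bounded
measurable $\theta>0$ such that \eqref{mf} holds for the measures $\nu_t$ obtained
by transporting $\nu_0$ along \eqref{ode}. For $M<\infty$ the initial value problem
is globally well posed \cite{NP2}. We use two conditions on
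$\varphi_0=\varphi(\cdot,0)$, in which $\alpha>1$:
\begin{enumerate}
\item[]$(A_1)$\ \ $C^{-1}\leq\varphi_0(v)/(v^{-\alpha}\ell(v))\leq C$ for large $v$,
 where $\ell$ is slowly varying, i.e., positive and measurable with
 $\ell(kv)/\ell(v)\to1$ as $v\to\infty$ for each $k>0$.
\item[]$(A_2)$\ \ $\varphi_0(kv)/\varphi_0(v)\to k^{-\alpha}$ as $v\to\infty$ for
 each $k>0$.
\end{enumerate}
Thus $(A_2)$ is regular variation, and it implies $(A_1)$. For $\alpha<1$ the total
volume would be infinite.

Rigorous work on convergence has concentrated on compactly supported data.
Niethammer and Pego \cite{NP1} showed that the long time behavior then depends on
the data at the end of the support, and that the prediction of \cite{LS} can fail;
see \cite{CP} for a simplified model. Niethammer and Vel\'azquez \cite{NV1,NV2}
proved local stability of the self-similar solutions, and global stability of those
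that vanish to a low order at the end of their support. Conlon and Niethammer
\cite{CN} proved a weak form of global stability, and Conlon and Dabkowski
\cite{CD} proved global stability results for subcritical data, whose limit is not
the classical profile. Bounds on the coarsening rate are given in \cite{Con,NV2}.
For unbounded support the closest work is that of Vel\'azquez, who developed a formal
multiple scale theory \cite{V1,V3} and studied the characteristic curves rigorously
for a class of data \cite{V2}. We know of no convergence theorem for
\eqref{pde}--\eqref{mf} with a power tail. Our aim is to settle this case.

To state the result we recall the classical profile:
\begin{equation}\label{Phi}
 \Phi(x)=\Phi(0)\exp\Big(-\int_0^x\frac{dy}{1+y-(27y/4)^{1/3}}\Big)
 \quad\mbox{for}\;\;0\leq x<\tfrac12,
\end{equation}
with $\Phi(x)=0$ for $x\geq\frac12$ and $\int_0^\infty\Phi\,dx=1$.
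\medskip

{\bf Theorem 1.1}\ \ {\em Let $(A_1)$ hold with some $\alpha>1$. A solution of
\eqref{pde}--\eqref{mf} satisfies
\begin{equation}\label{conv}
 \lim_{t\to\infty}\ \sup_{x\geq0}\big|t\,\varphi(tx,t)-M\Phi(x)\big|=0
\end{equation}
if and only if $(A_2)$ holds. In that case we also have
\begin{equation}\label{rate}
 \lim_{t\to\infty}\frac{\theta(t)^{-3}}{t}=\frac4{27}.
\end{equation}}

So all regularly varying tails with $\alpha>1$ lead to the same compactly supported
profile. On the other hand, the tail $v^{-\alpha}(1+\ep\sin\log v)$ does not,
however small $\ep>0$ is. We do not treat $\alpha=1$, and we obtain no rate of
convergence.
\medskip

{\em Remark}:\ \ Our starting point is the method of Cui \cite{Cui1,Cui2} for
hyperbolic free boundary problems of tumor growth. One compares the solution with
the stationary profile selected by the current value of a slow variable, and one
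conjugates the time-dependent characteristic flow to the stationary flow by a
similarity transform. In those papers the transform is controlled by smallness.
Here it is controlled by the sign identity \eqref{key}. We also borrow from
elsewhere. Normalization by a distinguished particle comes from \cite{NP1}, and
monotone dependence on the history of the mean field is used in \cite{CD}. The
Schwarzian derivative appears in \cite{V3}. Cross-ratio estimates are standard in
one-dimensional dynamics \cite{MS}, and doubling of variables is standard for
viscosity solutions \cite{CIL}.

Section 2 reduces the problem and explains the plan. Section 3 contains a priori
bounds. Sections 4 and 5 estimate the solution and its rescaled limits, and
Section 6 proves Theorem 1.1.

\section{Reduction of the problem}

We assume $(A_1)$ throughout. The letters $c,C$ denote positive constants which may
depend on the solution, and $A\asymp B$ means $cB\leq A\leq CB$. We put
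$\tau=\log t$ and use either $t$ or $\tau$ as the time argument.

Let $G_t$ be the flow map of \eqref{ode}. We label particles by the logarithm $w$ of
their initial volume, so that $v(w,t)=G_t(e^w)$. Trajectories reach zero with speed
one, and the distance between two living trajectories does not decrease. Hence the
particles alive at time $t>0$ are those with $w>w_c(t)$, where $w_c$ is continuous
and strictly increasing, and $v(w,t)\to0$ as $w\downarrow w_c(t)$. We set
$$
 a=w-w_c(t),\qquad \beta=v_w/v .
$$
For $a>0$ the function $v$ is smooth in $w$, whatever $\nu_0$ is, and
\begin{equation}\label{lin}
 \partial_t\log v_w=\tfrac13\theta v^{-2/3},\qquad
 \partial_t\log\beta=v^{-1}-\tfrac23\theta v^{-2/3}.
\end{equation}

Let $\bar v$ be a positive solution of \eqref{ode}, called the {\em reference}.
Define a new time $s$ and, up to a constant factor, a function $J>0$ by
\begin{equation}\label{J}
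 ds=\theta\bar v^{-2/3}dt,\qquad
 \frac{d\log J}{ds}=\frac1{\theta\bar v^{1/3}}-\frac23 .
\end{equation}
When $\bar v=v(\bar w,\cdot)$ we always take $J=\beta(\bar w,\cdot)$. For particles
other than the reference let
$$
 \xi=1-\frac v{\bar v},\qquad Y=\frac J\xi,\qquad\mbox{so that}\quad
 Y_w=\frac{Jv_w}{\bar v\xi^2}>0.
$$
For $\xi\leq1$ we introduce
$$
 \omega(\xi)=1-(1-\xi)^{1/3}-\frac\xi3,\qquad h(\xi)=\frac{\omega(\xi)}{\xi^2},
 \qquad E(\xi)=\frac{\xi\omega'(\xi)}{\omega(\xi)} .
$$
By Lemma 3.1 below, $h$ and $E$ are increasing. Equation \eqref{ode} becomes
$\xi_s=\omega(\xi)+\xi\,d\log J/ds$, whence
\begin{equation}\label{Y}
 Y_s=-Jh(\xi),\qquad
 \partial_s\log Y_w=\xi^2h'(\xi)=\frac{\omega(\xi)}\xi\,[E(\xi)-2]\geq0 .
\end{equation}
Equation \eqref{mf} becomes
\begin{equation}\label{feed}
 \frac{d\log J}{ds}=\big\la(1-\xi)^{1/3}\big\ra-\frac23 .
\end{equation}
If the reference has label $\bar w$, then $Y_w$ is the symmetric function
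$$
 K(w,\bar w;t)=\frac{v_w(w,t)\,v_w(\bar w,t)}{(v(w,t)-v(\bar w,t))^2}.
$$
By \eqref{Y}, {\em $K$ is nondecreasing in $t$ while both particles are alive}. Note
that $K$ is unchanged if $v$ is replaced by a M\"obius function of $v$.

If $J$ is constant, we obtain the stationary flow $\xi_s=\omega(\xi)$. On $(0,1]$ it
is turned into a translation by
$$
 \Psi(\xi)=\frac13\int_\xi^1\frac{dx}{\omega(x)},
$$
and \eqref{Phi} reads $\Phi(x)=\Phi(0)e^{-\Psi(1-2x)}$. In general we freeze $J$ at
a constant $\Lambda>0$ and put
\begin{equation}\label{R}
 \eta=\frac\Lambda Y=\frac\Lambda J\,\xi,\qquad
 R=-\frac{\eta_w}{3\omega(\eta)}=\frac{Y_w}{3\Lambda h(\eta)},
\end{equation}
as long as $\eta<1$. For $\eta>0$, $R$ is the derivative of the similarity transform
$w\mapsto\Psi(\eta)$. Since $\partial_s\log|\eta|=\omega(\xi)/\xi$ and
$\eta h'(\eta)/h(\eta)=E(\eta)-2$, we get from \eqref{Y}
\begin{equation}\label{key}
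 \partial_s\log R=Q:=\frac{\omega(\xi)}{\xi}\,\big[E(\xi)-E(\eta)\big].
\end{equation}
{\em For both signs of $\xi$, the quantity $Q$ has the sign of $J-\Lambda$.}

We shall use this as follows. The particle $w$ is almost at rest until
$\tau\approx w$, when it {\em enters} the region $v\asymp t$. It stays there until
$\tau\approx\alpha w$, when it {\em exits} by dissolving. By \eqref{key}, the
oscillation of $J$ at entry bounds that of $Y_w$. By \eqref{key} and \eqref{feed},
the oscillation of $Y_w$ bounds that of $J$ at exit. Between the two events the
$\tau$-axis is stretched by the factor $\alpha$. We run through this loop twice:
in Section 4 to get a lower bound for $\beta$, and in Sections 5 and 6 to show that
$J$ is constant in the limit.

\section{Preliminary lemmas}

Define $g:[0,\infty)\to[0,1)$ and $f$ by
$$
 g(\Psi(\xi))=(1-\xi)^{1/3},\qquad f(\mu)=\int_0^\infty g(\mu x)e^{-x}dx\quad(\mu>0).
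$$

{\bf Lemma 3.1}\ \ {\em
$(1)$ $h$ is positive and increasing, and smooth on $(-\infty,1)$, with
$h(0)=\frac19$ and $h(1)=\frac23$.

$(2)$ $E(0)=2$, and $0<E'(\xi)\leq C(1-\xi)^{-5/3}$ for $\xi<1$.

$(3)$ $3\omega(\xi)\leq|\xi|$ for $\xi\leq0$, and $3\omega(\xi)/|\xi|\to1$ as
$\xi\to-\infty$.

$(4)$ $g'>0$, $xg'(x)$ is bounded, $f\in C^1$, $f'>0$ and $f(1)=\frac23$.}
\medskip

{\em Proof}:\ \ With $\rho=(1-\xi)^{1/3}$ we have
$$
 \omega=\frac{(1-\rho)^2(2+\rho)}3,\qquad h=\frac{2+\rho}{3(1+\rho+\rho^2)^2},
 \qquad E=1+\frac{1+2\rho}{\rho^2(2+\rho)} .
$$
Here $E-1\asymp\rho^{-2}$, and the logarithmic derivative of $E-1$ in $\rho$ lies
between $-3/\rho$ and $-1/\rho$. This gives (2). Assertion (1) follows from
$\xi h'/h=E-2$, and (3) is clear. Next,
$$
 (g^3)'=2-3g+g^3=(1-g)^2(2+g),\qquad g(0)=0 .
$$
Thus $g'>0$, $x\asymp g^3$ near $0$, and $x\asymp(1-g)^{-1}$ near infinity. So $xg'$
is bounded. Integrating the equation against $e^{-x}$ gives $2-3f(1)=0$. Finally
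$f(\mu)=\int_0^\infty g'(x)e^{-x/\mu}dx$, so $f\in C^1$ and $f'>0$. $\quad\Box$
\medskip

{\bf Lemma 3.2}\ \ {\em For all sufficiently large $t$ we have:

$(1)$ $N\asymp t^{-1}$ and $\theta\asymp t^{-1/3}$.

$(2)$ $w_c(\tau+d)-w_c(\tau)\asymp d$ for $d>0$, and
$w_c(\tau+d)-w_c(\tau)=(\alpha^{-1}+o(1))d+O(1)$ as $\tau\to\infty$, uniformly in
$d\geq0$.

$(3)$ $v\asymp t\min(1,a)$ for $w_c<w\leq\tau$, and $v\leq Cte^a$ for all $a>0$.

$(4)$ $v\asymp e^w$ and $|\log\beta|\leq Ce^{-2(w-\tau)/3}$ for $w\geq\tau$.

$(5)$ $v_w\asymp t$ for $0<a\leq2$, $|\partial_\tau\log\beta|\leq C$ for $a\geq1$,
and $|\partial_w\log v_w|\leq C/\min(1,a)$ for $a>0$.}
\medskip

{\em Proof}:\ \ Let $\chi(w)=-\log\varphi_0(e^w)$. Potter's bounds
\cite[Theorem 1.5.6]{BGT} state that for each $\ep>0$ we have
$|\log(\ell(kv)/\ell(v))|\leq\ep(1+\log k)$ for all $k\geq1$ and all large $v$. Hence
\begin{equation}\label{potter}
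 \chi(w+d)-\chi(w)=(\alpha+o(1))d+O(1)\quad\mbox{as}\;\;w\to\infty,
 \;\;\mbox{uniformly in}\;\;d\geq0.
\end{equation}

{\em Step 1}.\ \ Jensen's inequality gives $\theta\geq(N/M)^{1/3}$. If $\inf N>0$,
then all large particles would grow at least linearly, which contradicts
conservation of volume. So $m:=1/N=e^{\chi(w_c)}\to\infty$ and $w_c\to\infty$.

The right side of \eqref{ode} has negative second derivative and positive third
derivative in $v$. Along the flow, the time derivatives of $G_t''/G_t'$ and of the
Schwarzian derivative of $G_t$ are these derivatives multiplied by $G_t'$ and
$(G_t')^2$, respectively. Therefore $G_t$ and $(G_t')^{-1/2}$ are concave on
$(v_c,\infty)$, where $v_c=e^{w_c}$. Since $(G_t')^{-1/2}>0$, it follows that
$0\leq-G_t''(v)/G_t'(v)\leq2/(v-v_c)$. This is the last estimate in (5).

Concavity and $G_t(v_c)=0$ also give
$$
 \min(1,e^a-1)\leq v(w,t)/G_t(2v_c)\leq\max(1,e^a-1).
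$$
By \eqref{potter}, $\la e^a\ra\leq C$, and a fraction at least $c$ of the living
particles has $e^a\geq2$. Thus
$Mm=\la v\ra\asymp G_t(2v_c)\asymp\la v^{1/3}\ra^3$. Consequently
$\theta\asymp m^{-1/3}$ and $v\leq Cme^a$. For $1\leq a\leq3$ we get $v\asymp m$
and, by concavity, $v_w\leq Cm$.

{\em Step 2}.\ \ Let $w=w_c(t)$, and define $t'<t$ by $w_c(t')=w-1$. Take a
reference $\bar w\in[w+1,w+2]$. On $[t',t]$ we have $\bar v\asymp m(t)$ and
$\partial_s\log(J\bar v)=\frac13$. Also $Y(w,t)=J(t)$. So \eqref{Y} gives
$$
 Y(w,t')\leq J(t)+\int_{s(t')}^{s(t)}J\,ds\leq CJ(t).
$$
On the other hand, by the monotonicity of $K$,
$$
 Y(w,t')\geq\int_{w-1}^wK(w',\bar w;t')\,dw'\geq\int_{w-1}^wK(w',\bar w;0)\,dw'\geq c .
$$
Hence $J(t)\geq c$, which means that $v_w\asymp m$ for $1\leq a\leq2$.

For $\bar w=w+1$ this applies at both times $t'$ and $t$. So $s(t)-s(t')\leq C$,
i.e., $t-t'\leq Cm$. Since $\dot v\geq-1$, we also have $t-t'\geq v(w,t')\geq cm$.
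Summing over unit intervals of $w_c$ and using \eqref{potter}, we obtain
$t\asymp m$. This proves (1) and the second part of (3). Now
$\chi(w_c(\tau))=\tau+O(1)$, and \eqref{potter} gives the second part of (2).

{\em Step 3}.\ \ By (1) there is $c_1>0$ such that, once $v\leq c_1t$, we have
$\dot v\leq-\frac12$ from then on. A particle with $0<a\leq1$ at time $t$ had $a=1$
at a time $t'\asymp t$, and therefore
$$
 \int_{t'}^t\theta v^{-2/3}dt''\leq C+Ct^{-1/3}\int_0^{c_1t}v^{-2/3}dv\leq C .
$$
By \eqref{lin}, $v_w\asymp t$ for $0<a\leq2$, and so $v\asymp ta$ there. For small
$a$ the remaining lifetime is then $\asymp ta$. This gives the first part of (2).

From $\partial_tv^{2/3}\leq\frac23\theta$ we get $v\leq C(e^w+t)$, which completes
(3). If $w\geq\tau$, then $v\geq ce^w$ on all of $[0,t]$: use $\dot v\geq-1$ up to
time $e^w/2$, and afterwards the bound $v\geq ct$ for $a\geq1$. The estimates of
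$\log\beta$ in (4) and (5) now follow from \eqref{lin}. $\quad\Box$
\medskip

In particular $w_c(\tau)/\tau\to1/\alpha$. For a reference with
$w_c+1\leq\bar w\leq\tau$ we have $\bar v\asymp t$ and $ds/d\tau\asymp1$.

\section{A lower estimate for the solution of (2.1)}

We measure the distance of a particle from its exit and its entry by
$$
 D(w,\tau)=\min\big\{\sqrt\alpha\,(w-w_c(\tau)),\ \tau-w\big\}.
$$

{\bf Lemma 4.1}\ \ {\em Assume $(A_2)$. There is $c>0$ with the following property.
For every $D_1$ there is $\tau_1$ such that $\beta\geq cD^{-2}$ whenever
$\tau\geq\tau_1$ and $\sqrt\alpha\leq D\leq D_1$.}
\medskip

{\em Proof}:\ \ At $\tau=w$ and at $a=1$ we have $\beta\asymp1$. By Lemma 3.2 (2)
and (5), it follows that $|\log\beta|\leq C(1+D)$ when $D\geq\sqrt\alpha$ and $\tau$
is large. For $0<\ep<1$ consider
$$
 Z(w,\tau)=\log\beta+(2+\ep)\log D-D^{-1/7}+\Big(B-\frac\ep8\log\tau\Big)_+
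$$
on the set $\{\tau\geq\tau_*,\ D\geq\sqrt\alpha\}$. We shall fix a large $D_0$
independent of $\ep$, and a large $\tau_*$ depending on $\ep$. Choose $C_0$,
depending only on $D_0$, so that $Z>-C_0$ where $D\leq D_0$. Then choose $B$ so that
$Z>-C_0$ for $\tau_*\leq\tau\leq\alpha^2\tau_*$. We claim that $Z>-C_0$ everywhere.
The lemma follows from this claim by taking $\ep\leq1/\log D_1$.

Suppose that $Z$ first reaches $-C_0$ at $(\bar w,\tau_0)$. Then
$\tau_0>\alpha^2\tau_*$ and $D:=D(\bar w,\tau_0)>D_0$. Put $T=\sqrt D$ and
$\beta_0=\beta(\bar w,\tau_0)$. All times used below are at least
$\bar w-T\geq w_c(\tau_0)\geq\tau_0/\alpha^2$. The constants are independent of
$\ep,B,D_0$, and $o(1)$ tends to zero uniformly as $\tau_*\to\infty$.

{\em Step 1 $($exit$)$}.\ \ Take $\bar w$ as the reference. On $[\tau_0-T,\tau_0]$
the last three terms of $Z(\bar w,\cdot)$ have Lipschitz constant at most $C/D$.
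Hence $J\geq\Lambda:=\beta_0e^{-C/T}$ on this interval, and the left derivative of
$\log J$ at $\tau_0$ is at most $C/D$. This derivative exists because
$\int v^{1/3}d\nu_t$ is continuous and $N$ is monotone. By $(A_2)$ we have
$N(t-)/N(t)\to1$. So \eqref{feed} gives
\begin{equation}\label{up}
 \big\la(1-\xi)^{1/3}\big\ra\leq\tfrac23+C/D+o(1)\quad\mbox{at time}\;\;\tau_0 .
\end{equation}

Write $a=w-w_c(\tau_0)$ and let
$$
 \mu=\frac3{\alpha\Lambda}\inf_{0<a<T}K(w,\bar w;\tau_0-T).
$$
These particles lie below the reference, and $0<\eta\leq\xi<1$ on
$[\tau_0-T,\tau_0]$. At time $\tau_0-T$ they have $Y\geq c\Lambda T$ by \eqref{Y}.
Thus $\eta\leq C/T$, and \eqref{R} gives $R\geq\alpha\mu'$ with
$\mu'=\min\{\mu(1-C/T),2\}$. By \eqref{key} this inequality persists up to time
$\tau_0$. Integrating in $w$ at that time, we get $\Psi(\eta)\geq\alpha\mu'a$ for
$0<a<T$. Since $\xi=e^{C/T}\eta$ at time $\tau_0$, and $\xi$ decreases in $w$,
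$$
 (1-\xi)^{1/3}\geq g\big(\alpha\mu'\min(a,T)\big)-CT^{-1/3}\quad\mbox{for all}\;\;a>0.
$$
By $(A_2)$, the fraction of living particles with $a>x$ is $e^{-\alpha x}+o(1)$,
uniformly in $x\geq0$. Since $g$ is monotone and bounded, \eqref{up} yields
$f(\mu')\leq\frac23+CT^{-1/3}+o(1)$. By Lemma 3.1 (4) we conclude that
$\mu\leq1+CT^{-1/3}+o(1)$. So there is $\hat w\in(w_c(\tau_0),w_c(\tau_0)+T)$ with
\begin{equation}\label{Kup}
 \log K(\hat w,\bar w;\tau_0-T)\leq\log(\alpha\beta_0/3)+CT^{-1/3}+o(1).
\end{equation}

{\em Step 2 $($entry$)$}.\ \ We now take $\hat w$ as the reference and follow the
particle $\bar w$ during the time interval $I=[\bar w-T,\bar w+T]$. Note that
$\bar w+T\leq\tau_0-T$. For $\tau\in I$, Lemma 3.2 (2) gives
$$
 \hat w-w_c(\tau)=(\alpha^{-1}+o(1))(\tau_0-\bar w)+O(T),\qquad
 \tau-\hat w=\bar w-w_c(\tau_0)+O(T).
$$
Therefore $D(\hat w,\tau)=\alpha^{-1/2}D\,(1+O(1/T)+o(1))$. The last term of $Z$ at
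time $\tau$ exceeds its value at $\tau_0$ by at most $\frac\ep4\log\alpha$. So
$Z(\hat w,\tau)\geq Z(\bar w,\tau_0)$ implies that
$J=\beta(\hat w,\cdot)\geq\Lambda'$ on $I$, where
\begin{equation}\label{Lp}
 \log\Lambda'=\log\beta_0+\Big(1+\frac\ep4\Big)\log\alpha+cD^{-1/7}-\frac CT-o(1).
\end{equation}

Use \eqref{R} with $\Lambda'$ in place of $\Lambda$. Now $\xi,\eta<0$. At the start
of $I$, Lemmas 3.1 (3) and 3.2 (4) give
$$
 R\geq\xi_w/\xi\geq\beta(\bar w,\bar w-T)\geq1-C/T .
$$
By \eqref{key} this bound persists on $I$. On the second half of $I$ we have
$|\xi|\leq C$, so that $h(\xi)\geq c$. By \eqref{Y}, at the end of $I$ we have
$|Y|\geq c\Lambda'T$ and $|\eta|\leq C/T$. Hence
\begin{equation}\label{Klow}
 K(\hat w,\bar w;\bar w+T)=3\Lambda'h(\eta)R\geq\tfrac13\Lambda'(1-C/T).
\end{equation}

Since $K$ is nondecreasing in time, \eqref{Kup}--\eqref{Klow} give
$$
 \frac\ep4\log\alpha+cD^{-1/7}\leq CD^{-1/6}+o(1).
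$$
This is false if $D_0$ and then $\tau_*$ are chosen large. $\quad\Box$

\section{Estimates of limit solutions}

Let $\tau_n\to\infty$, and let $\bar w_n$ satisfy $D(\bar w_n,\tau_n)\to\infty$.
For any $\tau_n\to\infty$ one such choice is $\bar w_n=(w_c(\tau_n)+\tau_n)/2$. Put
$t_n=e^{\tau_n}$ and $w_n=w_c(\tau_n)$. For $w,\tau\in\R$ define
\begin{align*}
 \gamma_n(\tau)&=w_c(\tau_n+\tau)-w_n, &
 \theta_n(\tau)&=t_n^{1/3}\theta(\tau_n+\tau),\\
 \bar v_n(\tau)&=t_n^{-1}v(\bar w_n,\tau_n+\tau), &
 J_n(\tau)&=\beta(\bar w_n,\tau_n+\tau)/\beta(\bar w_n,\tau_n),\\
 v_n^-(w,\tau)&=t_n^{-1}v(w_n+w,\tau_n+\tau), &
 v_n^+(w,\tau)&=t_n^{-1}v(\tau_n+w,\tau_n+\tau).
\end{align*}
Thus $v_n^-$ describes the exiting particles and $v_n^+$ the entering ones. By
Lemma 3.2 and the Arzel\`a--Ascoli theorem, along a subsequence $\theta_n$ converges
weakly-$*$ in $L^\infty_{\rm loc}$ and the other functions converge locally
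uniformly. So do $\partial_wv_n^+$ on $\R^2$ and $\partial_wv^-_n$ on
$\{w>\gamma(\tau)\}$. We call the limit $(\gamma,\theta,\bar v,J,v^-,v^+)$ a
{\em limit solution}.

Limit solutions satisfy \eqref{ode}, \eqref{lin} and \eqref{J}, and hence also
\eqref{Y} and \eqref{key}. We have $v_w^\pm>0$ for living particles, and so
$v^-<\bar v<v^+$. With $a=w-\gamma(\tau)$, and with constants common to all limit
solutions, Lemma 3.2 gives
\begin{equation}\label{lb1}
\begin{gathered}
 \bar v\asymp t,\qquad ds/d\tau\asymp1,\qquad|d\log J/d\tau|\leq C,\\
 \gamma(\tau+d)-\gamma(\tau)\asymp d,\qquad
 \gamma(\tau+d)-\gamma(\tau)=d/\alpha+O(1)\quad(d>0),\\
 v^-\asymp t\min(1,a)\quad(a>0),\qquad v^-_w\asymp t\quad(0<a\leq2),\\
 v^+\asymp\max(t,e^w),\qquad|\log(v_w^+/v^+)|\leq Ce^{-2(w-\tau)/3}\quad(w\geq\tau).
\end{gathered}
\end{equation}
The set of all functions $J$ is compact for locally uniform convergence, by a
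diagonal argument. It is invariant under $J\mapsto J(\tau_0+\cdot)/J(\tau_0)$.

Under $(A_2)$ the law of $a$ converges to $\alpha e^{-\alpha a}da$. Since
$v\leq Cte^a$ and $\la e^a\ra\leq C$, we may pass to the limit in \eqref{mf}. In
this case $\theta$ is continuous, $J\in C^1$, and
\begin{equation}\label{lfeed}
 \frac{d\log J}{ds}=\int_0^\infty
 \big(1-\xi(\gamma(\tau)+a,\tau)\big)^{1/3}\alpha e^{-\alpha a}da-\frac23 ,
\end{equation}
where $\xi$ is formed with $v^-$.
\medskip

{\bf Lemma 5.1}\ \ {\em Assume $(A_2)$. Every limit solution satisfies Muckenhoupt's
condition
\begin{equation}\label{muck}
 \int_IJ\,d\tau\leq C|I|\min_IJ\quad\mbox{for all compact intervals $I$ with}\;\;|I|\geq1 .
\end{equation}}

{\em Proof}:\ \ Let $\tau_1<\tau_2$, and follow $v^-$ with $w=\gamma(\tau_2)+1$. At
time $\tau_2$ we have $\xi\asymp1$ and $Y_w\asymp J(\tau_2)$, by \eqref{lb1}. So at
time $\tau_1$ we have $Y_w\leq CJ(\tau_2)$ and $Y\geq c\int_{\tau_1}^{\tau_2}J\,d\tau$,
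by \eqref{Y}. Lemma 4.1 gives, at time $\tau_1$,
$$
 \frac c{(1+\tau_2-\tau_1)^2}\leq\frac{v^-_w}{\bar v}=\frac{JY_w}{Y^2}
 \leq CJ(\tau_1)J(\tau_2)\Big(\int_{\tau_1}^{\tau_2}J\,d\tau\Big)^{-2}.
$$
For $r\geq1$, integrate this over $\tau_2\in[\tau_1+r,\tau_1+2r]$. The result is
$\int_{\tau_1}^{\tau_1+r}J\,d\tau\leq CrJ(\tau_1)$. Integration in $\tau_1$ gives in
the same way $\int_{\tau_2-r}^{\tau_2}J\,d\tau\leq CrJ(\tau_2)$. Apply both
inequalities at a minimum point of $J$ in $I$. $\quad\Box$
\medskip

In Lemmas 5.2--5.4 we assume only that \eqref{muck} holds for all limit solutions
with one constant.
\medskip

{\bf Lemma 5.2}\ \ {\em There is $\kappa\in(0,1]$ such that every limit solution has
the following properties.

$(1)$ $|\log J(\tau)-\log J(\tau')|\leq C+\log(1+|\tau-\tau'|)$.

$(2)$ Consider either $v^-$ with $w>\gamma(\tau_0)$ at time $\tau_0-r$, or $v^+$
with $w=\tau_0$ at time $\tau_0+r$. Regard $\xi$ and $Y$ as functions of $r$. Then
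\begin{equation}\label{dec}
 |\xi|+\frac{J(\tau_0)}{|Y|}\leq Cr^{-\kappa},\qquad\int_r^{2r}|\xi|\,dr'\leq C
 \qquad\mbox{for}\;\;r\geq1.
\end{equation}

$(3)$ The limits $F^\pm(w)=\lim_{\tau\to\pm\infty}\log Y_w(w,\tau)$, formed with
$v^\pm$, exist locally uniformly in $w$. Moreover $e^{F^+}$ has infinite integral
over each half-line.}
\medskip

{\em Proof}:\ \ Assertion (1) follows from \eqref{muck} and the Lipschitz bound for
$\log J$. If $|I|\geq1$, then by \eqref{muck} each half of $I$ carries a fraction of
$\int_IJ$ between $c$ and $1-c$. By repeated bisection there is $\kappa\in(0,1]$
such that
\begin{equation}\label{rev}
 \int_IJ\,d\tau\geq c|I|^\kappa J(\tau)\quad\mbox{at both endpoints $\tau$ of $I$}.
\end{equation}

In both cases of (2), we have $|\xi|\leq C$ and hence $h(\xi)\geq c$ for $r\geq0$.
So \eqref{Y} gives $|Y|\geq c\int_IJ\,d\tau$, where $I$ has endpoints $\tau_0$ and
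$\tau_0\mp r$. Since $\xi=J/Y$, the first estimate in \eqref{dec} follows from
\eqref{rev}, and the second from the statement about halves.

By \eqref{dec}, $\xi\to0$ and $\xi^2$ is integrable in $r$, with uniform bounds. So
\eqref{Y} shows that the limits in (3) exist. Finally, for $v^+$ we have
$Y_w\geq cJ$ at $\tau=w$. Thus $e^{F^+(w)}\geq cJ(w)$, and \eqref{rev} applies.
$\quad\Box$
\medskip

{\bf Lemma 5.3}\ \ {\em For every limit solution there is a limit solution, marked
by a tilde, such that $F^--\tilde F^+$ is constant.}
\medskip

{\em Proof}:\ \ Let the given limit solution come from the times $\tau_n$. Obtain
the second one from a subsequence of the times $\tilde\tau_n=w_n$. Then $v_n^-$ and
$\tilde v_n^+$ describe the same particles $w_n+w$, and
$\tau_n-\tilde\tau_n\to\infty$. For $w_1\neq w_2$ larger than $\gamma(\tau)$ and for
large $n$, we therefore have
$$
 K(w_n+w_1,w_n+w_2;\tilde\tau_n+\tau')\leq K(w_n+w_1,w_n+w_2;\tau_n+\tau).
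$$
Let $n\to\infty$ and express both sides through $Y$, which is a M\"obius function of
$v$. Then let $\tau'\to\infty$ and $\tau\to-\infty$.

Let $X$ and $\tilde X$ be primitives of $e^{F^-}$ and $e^{\tilde F^+}$. By Lemma
5.2 (3), $\Gamma=X\circ\tilde X^{-1}$ is a $C^1$ function on all of $\R$. The limit
inequality reads
$$
 \frac{\Gamma'(x)\Gamma'(y)}{(\Gamma(y)-\Gamma(x))^2}\geq\frac1{(y-x)^2}
 \quad\mbox{for}\;\;x<y .
$$
Put $q(x,y)=(\Gamma(y)-\Gamma(x))/(y-x)$. Integrating in the second variable over
$(y,\infty)$ gives $q\leq\Gamma'(x)$. Integrating in the first variable over
$(-\infty,x)$ gives $q\leq\Gamma'(y)$. The latter says that $q$ is nondecreasing in
$y$, so that $q\geq\Gamma'(x)$. Hence $\Gamma$ is affine. $\quad\Box$
\medskip

Let $p(r)=(1+|r|)^{\kappa/2}-1$. This function is subadditive and $p(r)\leq|r|$. By
\eqref{dec} and summation over dyadic intervals,
\begin{equation}\label{sum}
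 \int_1^\infty|\xi|\,r^{-\kappa}p(r)\,dr\leq C .
\end{equation}
By Lemma 3.1 and the mean value theorem, the function $Q$ of \eqref{key} satisfies
\begin{equation}\label{Q}
 |Q|\leq C\min(1,|\xi|)\,\big|\log(J/\Lambda)\big|\,\sup_x|x|(1-x)^{-5/3},
\end{equation}
where $x$ runs between $\xi$ and $\eta$. In the next two lemmas $0\leq\ep\leq\ep_0$
for a small fixed $\ep_0\leq\frac12$. The signs $\pm$ are taken consistently, and
$C$ is independent of $\ep$ and of the limit solution.
\medskip

{\bf Lemma 5.4}\ \ {\em Let $w\in\R$ and $\Lambda>0$. If
$\pm\log(J(\tau)/\Lambda)\leq\ep p(\tau-w)$ for all $\tau$, then
$$
 \pm\big[F^+(w)-\log(\Lambda/3)\big]\leq C\ep .
$$}

{\em Proof}:\ \ We follow $v^+$ and put $r=|\tau-w|$. As $\tau\to-\infty$ we have
$|\xi|\asymp e^r$, and so $\eta\to-\infty$ by Lemma 5.2 (1). By Lemma 3.1 (3) and
\eqref{lb1}, $R\to1$. As $\tau\to\infty$ we have $\eta\to0$ and
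$R\to3e^{F^+(w)}/\Lambda$. Thus
$$
 F^+(w)-\log(\Lambda/3)=\int_{-\infty}^\infty Q\,ds .
$$
It suffices to estimate the integral over the set where $\pm(J-\Lambda)>0$. On this
set $|\log(J/\Lambda)|\leq\ep p(r)$.

For $\tau\leq w+1$, \eqref{Q} gives $|Q|\leq C\ep p(r)e^{-r/3}$. Indeed the supremum
in \eqref{Q} is at most $1$, and for large $r$ we have
$|x|\geq|\xi|e^{-\ep p(r)}\geq ce^{r/2}$.

For $\tau\geq w+1$ we have $|\eta|\leq Cr^{-\kappa}$ on this set, by \eqref{dec}.
For the upper sign this holds because $|\eta|\leq|\xi|$, and for the lower sign
because $\Lambda\leq J(w)$. Hence $|Q|\leq C\ep|\xi|r^{-\kappa}p(r)$, and
\eqref{sum} finishes the proof. $\quad\Box$
\medskip

{\bf Lemma 5.5}\ \ {\em Assume $(A_2)$. Let $\tau_0,F_0\in\R$ be such that
$$
 \pm\log\frac{J(\tau)}{J(\tau_0)}\leq\ep p(\tau-\tau_0)\quad(\tau\leq\tau_0),\qquad
 \pm[F^-(\gamma(\tau_0)+a)-F_0]\leq\ep p(a)\quad(a>0).
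$$
Then
\begin{equation}\label{exit}
 \pm\big[\log J(\tau_0)-F_0-\log(3/\alpha)\big]\leq C\ep .
\end{equation}
If $\ep=0$, equality is possible only if $J$ is constant on $(-\infty,\tau_0]$.}
\medskip

{\em Proof}:\ \ Take $\Lambda=J(\tau_0)$, and follow $v^-$ with
$w=\gamma(\tau_0)+a$ at time $\tau_0-r$. For $r=0$ we have $\eta=\xi<1$. By
\eqref{Y}, $Y\geq\Lambda(1+c\min(r,1))$. Together with \eqref{lb1}, this shows that
both $1-\eta$ and $1-\xi$ are at least $c\min(r,1)$. On the set where
$\pm(J-\Lambda)>0$, the estimates \eqref{Q} and \eqref{dec} give
$$
 |Q|\leq C\ep r^{-2/3}\quad(r\leq1),\qquad
 |Q|\leq C\ep\,\xi\,r^{-\kappa}p(r)\quad(r\geq1).
$$
Also $R\to3e^{F^-(w)}/\Lambda$ as $r\to\infty$. Put $\mu=3e^{F_0}/(\alpha\Lambda)$.
Then \eqref{key} and \eqref{sum} yield
\begin{equation}\label{Rb}
 \pm\log\frac{R(w,\tau_0)}{\alpha\mu}\leq C\ep+\ep p(a).
\end{equation}

At time $\tau_0$ we have $\Psi(\xi)=\int_0^aR\,da'$, because $\xi\to1$ as $a\to0$. So
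\eqref{Rb} remains true with $\Psi(\xi)/a$ in place of $R$. Since $xg'(x)$ is
bounded, it follows that
$$
 \pm\big[(1-\xi)^{1/3}-g(\alpha\mu a)\big]\leq C\ep(1+p(a)).
$$
The hypothesis on $J$ gives $\pm\,d\log J/ds\geq-C\ep$ at $\tau_0$. By
\eqref{lfeed}, $\pm[f(\mu)-\frac23]\geq-C\ep$. By Lemma 3.1 (4),
$\pm\log\mu\geq-C\ep$, which is \eqref{exit}.

Suppose that $\ep=0$ and $J$ is not constant on $(-\infty,\tau_0]$. Then
$\pm\int Q\,ds<0$ for every $a>0$, so \eqref{Rb} is strict. Consequently
$\pm[f(\mu)-\frac23]>0$, and \eqref{exit} is strict. $\quad\Box$

\section{The proof of Theorem 1.1}

{\em Step 1}.\ \ We first show that {\em under $(A_2)$ every limit solution has
$J\equiv1$}. For $0\leq\ep\leq\ep_0$ let
$$
 \Delta_\ep=\sup\big\{\log J(\tau_1)-\log J(\tau_2)-\ep p(\tau_1-\tau_2)\big\},
$$
where the supremum is over all limit solutions and all $\tau_1,\tau_2\in\R$. For
$\ep>0$ it is finite and attained, by Lemma 5.2 (1), translation invariance and
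compactness.

Let $\ep\geq0$, and suppose that $\Delta_\ep$ is attained at $(J,\tau_1,\tau_2)$.
Let $\tilde J$ belong to the limit solution given by Lemma 5.3. For $w,w'\in\R$ put
$$
 \log\Lambda=\sup_\tau[\log\tilde J(\tau)-\ep p(\tau-w)],\qquad
 \log\Lambda'=\inf_\tau[\log\tilde J(\tau)+\ep p(\tau-w')].
$$
By the subadditivity of $p$, $\log(\Lambda/\Lambda')\leq\Delta_\ep+\ep p(w-w')$.
Lemmas 5.3 and 5.4 therefore give
$$
 F^-(w)-F^-(w')\leq\Delta_\ep+\ep p(w-w')+C\ep\quad\mbox{for all}\;\;w,w' .
$$
In the same way, the numbers
$$
 F_1=\sup_w[F^-(w)-\ep p(w-\gamma(\tau_1))],\qquad
 F_2=\inf_w[F^-(w)+\ep p(w-\gamma(\tau_2))]
$$
satisfy $F_1-F_2\leq\Delta_\ep+\ep p(\gamma(\tau_1)-\gamma(\tau_2))+C\ep$.

Maximality and subadditivity show that $J$ satisfies the hypothesis of Lemma 5.5 at
$\tau_1$ with the upper sign, and at $\tau_2$ with the lower sign. Applying that
lemma with $F_0=F_1$ and with $F_0=F_2$, we obtain
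\begin{equation}\label{loop}
\begin{aligned}
 \Delta_\ep+\ep p(\tau_1-\tau_2)&=\log J(\tau_1)-\log J(\tau_2)\leq F_1-F_2+C\ep\\
 &\leq\Delta_\ep+\ep p(\gamma(\tau_1)-\gamma(\tau_2))+C\ep .
\end{aligned}
\end{equation}

For $\ep>0$, \eqref{loop} and \eqref{lb1} show that $T=|\tau_1-\tau_2|$ satisfies
$$
 p(T)\leq p(T/\alpha+C)+C .
$$
Since $\alpha>1$, this forces $T\leq T_0$ with $T_0$ independent of $\ep$. As
$\log J$ is Lipschitz, $\Delta_\ep\leq CT_0$. Hence
$\Delta_0=\lim_{\ep\downarrow0}\Delta_\ep$ is finite. Translate the maximizers so
that $\tau_2=0$ and let $\ep\to0$. Compactness shows that $\Delta_0$ is attained as
well.

We may now use \eqref{loop} with $\ep=0$. It shows that equality holds in both
applications of Lemma 5.5. So the maximizing $J$ is constant on
$(-\infty,\max(\tau_1,\tau_2)]$, and $\Delta_0=0$. Since $J(0)=1$ for every limit
solution, the assertion follows.

{\em Step 2}.\ \ Next we assume only $(A_1)$ and that {\em every limit solution has
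$J\equiv1$}. We show that for each $a>0$
\begin{equation}\label{prof}
 t^{-1}v(w_c(t)+a,t)\to\tfrac12\,g(\alpha a)^3\quad\mbox{as}\;\;t\to\infty .
\end{equation}
In a limit solution, \eqref{J} gives $\theta\bar v^{1/3}=\frac32$. Thus
$d\bar v/dt=\frac12$, and $\bar v=t/2$ because $\bar v\asymp t$. It follows that
$ds=3\,d\tau$.

Condition \eqref{muck} holds trivially, so Lemmas 5.3 and 5.4 show that $F^-$ is
constant. For $\Lambda=1$ we have $Q=0$. Hence, for $v^-$, the function $R$ equals
the constant $\lambda=3e^{F^-}$, and $\Psi(\xi)=\lambda(w-\gamma(\tau))$. From
$\xi_s=\omega(\xi)$ we get $\partial_\tau\Psi(\xi)=-1$, and so
$\gamma(\tau)=\tau/\lambda$. By \eqref{lb1}, $\lambda=\alpha$. Thus every limit
solution has $v^-(a,\tau)=\frac12g(\alpha a)^3$ at $\tau=0$. Since the sequence
$\tau_n$ is arbitrary, \eqref{prof} follows.

Because $G_t$ is strictly increasing on the living particles,
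$$
 \frac{\varphi(v(w_c+a,t),t)}{N(t)}=\frac{\varphi_0(e^{w_c+a})}{\varphi_0(e^{w_c})},
 \qquad\mbox{while}\qquad
 \frac{\Phi(\frac12g(\alpha a)^3)}{\Phi(0)}=e^{-\alpha a}.
$$
Here $w_c(t)$ is continuous and tends to infinity, and $\Phi$ is continuous and
monotone. So, given \eqref{prof}, condition $(A_2)$ is equivalent to
\begin{equation}\label{weak}
 \sup_{x\geq0}\Big|\frac{\varphi(tx,t)}{N(t)}-\frac{\Phi(x)}{\Phi(0)}\Big|\to0
 \quad\mbox{as}\;\;t\to\infty .
\end{equation}

{\em Step 3}.\ \ We show that under $(A_1)$, \eqref{weak} is equivalent to
\eqref{conv} and implies \eqref{rate}. Clearly \eqref{conv} implies \eqref{weak}.
Assume \eqref{weak}. By Lemma 3.2 (3) and \eqref{potter}, $\la(v/t)^q\ra$ is bounded
for $1<q<\alpha$. Therefore
$$
 \frac{\la v\ra}t\to\frac1{\Phi(0)},\qquad
 \frac{\la v^{1/3}\ra}{t^{1/3}}\to2^{-1/3}f(1)=\Big(\frac4{27}\Big)^{1/3}.
$$
Since $N=M/\la v\ra$, the first limit gives \eqref{conv}. The second gives
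\eqref{rate}.

{\em Step 4}.\ \ If $(A_2)$ holds, then Steps 1--3 prove \eqref{conv} and
\eqref{rate}. Conversely, assume $(A_1)$ and \eqref{conv}. By Step 3, \eqref{weak}
and \eqref{rate} hold. So every limit solution has $\theta=(4t/27)^{-1/3}$, and
$x=\bar v/t$ solves
$$
 \frac{dx}{d\tau}=-\frac32\,\omega(1-2x)\leq0\quad\mbox{for}\;\;\tau\in\R .
$$
The function $x$ is monotone and $x\asymp1$. Its limits at $\pm\infty$ are zeros of
the right side, and so both equal $\frac12$. Thus $x\equiv\frac12$, and $J\equiv1$ by
\eqref{J}. Step 2 now applies, and \eqref{weak} gives $(A_2)$. Theorem 1.1 is
proved. $\quad\Box$

\end{document}
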